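# The critical point shift in the disordered generalized Poland–Scheraga model: sharp order and marginal cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when weak disorder shifts the critical point of the generalized Poland–Scheraga model, for every symmetric interaction and every loop exponent α>0. This settles the marginal cases conjectured by Legrand and by Berger, Giacomin and Khatib. Away from marginality we find the shift up to a constant factor. At marginality we find its logarithmic asymptotics with exact constants; at α=1 it is doubly exponentially small. We also remove the entropy assumption from Legrand's smoothing theorem.

## 1. Model and results

### 1.1 The model

Let $\tau_k=(\tau^1_k,\tau^2_k)$ be a random walk started at $0$ with
$$\mathbf P(\tau_1=(i,j))=K(i+j)\quad(i,j\ge1),\qquad K(n)=L(n)n^{-2-\alpha}>0,$$
where $\alpha>0$ and $L$ is slowly varying. The site $x=(i,j)$ has *row* $i$, *column* $j$ and norm $|x|=|i|+|j|$. We consider two kinds of disorder.

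* **Two-strand model.** $\omega_{(i,j)}=V(X_i,Y_j)$, where $V$ is symmetric and all $X_i,Y_j$ are i.i.d. with law $\nu$. Legrand's *product model* is $V(x,y)=xy$.
* **Site model.** The $\omega_x$ are i.i.d.

We assume that $\omega$ is not constant and that $\mathbb Ee^{\beta|\omega|}<\infty$ for $\beta<\beta_0$. Throughout, $0<\beta<\beta_0$. Put
$$W_x=\frac{e^{\beta\omega_x}}{\mathbb Ee^{\beta\omega}},\qquad Z_x=\sum_{k\ge1}e^{hk}\,\mathbf E[W_{\tau_1}\cdots W_{\tau_k};\tau_k=x],$$
$$F(\beta,h)=\lim_n \tfrac1n\mathbb E\log Z_{(n,n)},\qquad h_c(\beta)=\inf\{h:F(\beta,h)>0\}.$$
The annealed critical point is $0$, so $h_c$ is the critical point shift.

In the two-strand model, define
$$g(X)=\mathbb E[W|X]-1,\qquad r=\inf\{k\ge1:\operatorname{Var}\mathbb E[\omega^k|X]>0\},$$
and, if $r<\infty$, $\sigma^2=\operatorname{Var}\mathbb E[\omega^r|X]/(r!)^2$. In the site model put $g=0$ and $r=\infty$.

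In the product model, $r=\infty$ exactly for the laws $\nu_{\pm x}=\frac12(\delta_x+\delta_{-x})$. For the other laws, $r=1$ if $\mathbb EX\ne0$ and $r=2$ if $\mathbb EX=0$.

With $\tilde\tau$ an independent copy of $\tau$, consider two conditions (see [Leg, Prop. B.4]).

* **(P1)** $\tau^1\cap\tilde\tau^1$ is a.s. infinite. Equivalently, $\sum n^{2\alpha-2}L(n)^{-2}=\infty$.
* **(P2)** $\tau\cap\tilde\tau$ is a.s. infinite. This holds for $\alpha>1$, fails for $\alpha<1$, and depends on $L$ for $\alpha=1$.

### 1.2 Previous results

Legrand [Leg] treated the product model at small $\beta$. For $r\in\{1,2\}$ and $\alpha>1/2$ he proved
$$h_c\ge\beta^{\,r\max(\frac{2\alpha}{2\alpha-1},2)+\varepsilon},$$
with an upper bound of matching exponent for $r=1$. For $\nu_{\pm x}$ and $\alpha>1$ he proved $h_c=\beta^{\max(\frac{2\alpha}{\alpha-1},4)+o(1)}$. He also proved $F(\beta,h_c+t)\le Ct^2$ under an entropy assumption that excludes all bounded laws.

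Berger, Giacomin and Khatib [BGK] had obtained the exponent $\max(\frac{2\alpha}{\alpha-1},4)$ for the site model, with a logarithmic loss when $\alpha>2$.

Berger and Legrand [BLe] introduced general $V$ and the index $r$. For $\alpha\in(1/2,1)$ they bounded $h_c$ above by $\beta^{2r\alpha/(2\alpha-1)}$ times a slowly varying function. They left the lower bound for general $V$ open.

Both [Leg] and [BGK] prove that weak disorder causes no shift in their models when the appropriate condition, (P1) or (P2), fails. Both conjecture the converse in the marginal cases.

### 1.3 New results

**Theorem 1 (criterion).**

(a) Fix $\beta$. If (P2) holds, or if (P1) holds and $g\neq0$, then $h_c(\beta)>0$.

(b) For all small $\beta$, $h_c(\beta)>0$ is equivalent to (P1) when $r<\infty$, and to (P2) when $r=\infty$.

Let $\xi=\tau_1^1$ and $\mu(s)=\mathbf E[\xi\wedge s]$. Define the fluctuation scale $s_N$ and the length scale $\ell_N\ge s_N$ by
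$$N\,\mathbf E[(\xi\wedge s_N)^2]=s_N^2,\quad s_N\ge1,\qquad \ell_N=N\mu(s_N).$$
They are regularly varying, with indices $1/(\alpha\wedge2)$ and $1/(\alpha\wedge1)$.

**Theorem 2 (sharp order).** Suppose that $r<\infty$ and $\alpha>1/2$, or that $r=\infty$ and $\alpha>1$. With the convention $\beta^\infty=0$, put
$$\Phi_\beta(N)=\beta^{2r}\frac{N^2}{\ell_N}+\mathbf 1_{\alpha>1}\,\beta^2\frac N{s_N},\qquad N_\beta=\min\{N:\Phi_\beta(N)\ge1\}.$$
Then $c/N_\beta\le h_c(\beta)\le C/N_\beta$ for small $\beta$.

When $L\to c_K\in(0,\infty)$, this gives:

| range | order of $h_c(\beta)$ |
|---|---|
| $1/2<\alpha<1$ | $\beta^{2r\alpha/(2\alpha-1)}$ |
| $\alpha=1$ | $\beta^{2r}/\log(1/\beta)$ |
| $1<\alpha<2$ | $\beta^{2r}+\beta^{2\alpha/(\alpha-1)}$ |
| $\alpha=2$ | $\beta^{2r}+\beta^4/\log(1/\beta)$ |
| $\alpha>2$ | $\beta^{2r}+\beta^4$ |

**Theorem 3 (marginal cases).** Suppose $L\to c_K\in(0,\infty)$.

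(a) If $\alpha=1/2$ and $r<\infty$, then $\displaystyle\lim_{\beta\to0}\beta^{2r}\log\frac1{h_c(\beta)}=\frac{8\pi^2c_K^2}{9\sigma^2}$.

(b) If $\alpha=1$ and $r=\infty$, then $\displaystyle\lim_{\beta\to0}\beta^2\log\log\frac1{h_c(\beta)}=\frac{\pi^2c_K^2}{4\operatorname{Var}\omega}$.

**Theorem 4 (smoothing).** Consider the product model.

(a) Suppose $\nu$ is not a two-point law with atoms of strictly opposite signs. Then for every $\beta$ there is $C$ such that $F(\beta,h_c+t)\le Ct^2$ for all $t\ge0$. For the remaining laws other than $\nu_{\pm x}$, this holds for all small $\beta$.

(b) Let $1/2<\alpha<1$, let $\beta_*>0$ be small, and let $\nu=p\delta_2+(1-p)\delta_{-1}$ with $p=1/(2+e^{3\beta_*})$. Then $h_c(\beta)>0$ for all $\beta\ne\beta_*$. However, $h_c(\beta_*)=0$ and $F(\beta_*,t)=t^{1/\alpha+o(1)}$ as $t\downarrow0$.

Part (b) shows that the restriction on $\beta$ in (a) cannot be dropped. It also shows that $h_c$ need not be monotone in $\beta$, a question raised in [Leg]. We do not prove smoothing for $r=\infty$, which is conjectured in [BGK, Leg] for $\alpha>1$.

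**Sources of the methods.** Rare stretches come from [GT], and comparing a tilt with a shift of $h$ comes from [CdH]. Coarse graining with fractional moments comes from [DGLT, GLT]; we use its size-biased formulation (see e.g. [BTZ]). Section 7 adapts the multilinear statistic of growing degree from [BLa].

## 2. Preliminaries

We use the following facts from [Leg, §1] and [BGK, §§1–2]. The function $F$ is nonnegative, nondecreasing and 1-Lipschitz in $h$. We have $0\le h_c\le-\mathbb E\log W$. If $F(\beta,h)=0$, then $k^{-1}\log Z_{kx}\to0$ a.s. for every $x\in\mathbb N^2$.

Write $W=1+g(X)+g(Y)+\zeta$, and put $a=\mathbb Eg^2$ and $b=\mathbb E\zeta^2$. The function $\zeta$ is *canonical*, meaning centred in each variable separately. In the site model, canonical just means centred.

Expanding the exponential shows that $2a+b\sim\beta^2\operatorname{Var}\omega$ as $\beta\to0$. It also shows that $g=0$ for all $\beta$ if $r=\infty$, while
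$$\beta^{-r}g\to\bar g\ \text{ in }L^2,\qquad \mathbb E\bar g^2=\sigma^2,\qquad\text{if }r<\infty.\tag{1}$$

For $\delta\ge0$ let
$$u_\delta(x)=\sum_{k\ge1}e^{-\delta k}\mathbf P(\tau_k=x),\qquad u^1_\delta(n)=\sum_ju_\delta(n,j),$$
$$D_1(\delta)=\sum_nu^1_\delta(n)^2,\qquad D_2(\delta)=\sum_xu_\delta(x)^2\le D_1(\delta).$$
Write $u=u_0$ and $u^1=u^1_0$. Conditions (P1) and (P2) say that $D_1(0)=\infty$ and $D_2(0)=\infty$, respectively. We use these known renewal estimates.

* **(R1)** [D, E] We have $u^1(n)\le C/\mu(n)$. If $\alpha=1/2$ and $L\to c_K$, put $c_\varphi=4\pi c_K/3$. Then $\mathbf P(\xi=n)\sim\frac{c_\varphi}{2\pi}n^{-3/2}$ and $u^1(n)\sim c_\varphi^{-1}n^{-1/2}$.
* **(R2)** [B; Leg, Props. B.2–B.3] If $\alpha<1$, then $u(x)\le C|x|^{\alpha-2}/L(|x|)$. With $n=x_1\wedge x_2$, we have $u(x)\le n^{-1+o(1)}$ if $\alpha=1$, and $u(x)\le C/s_n$ if $\alpha>1$.

**Lemma 5.**

(a) If $\alpha>1/2$, then $D_1(1/N)\le CN^2/\ell_N$. If $\alpha=1/2$ and $L\to c_K$, then $D_1(1/N)\le(2+o(1))c_\varphi^{-2}\log N$.

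(b) $D_2(1/N)\le CN/s_N$ if $\alpha>1$, and $D_2(1/N)\le N^{o(1)}$ if $\alpha\le1$.

(c) For $\gamma=(\alpha\wedge1)/2$, the variables $s_N^{-1}\max_{k\le N}|\tau^1_k-k\ell_N/N|$ have uniformly bounded $\gamma$-th moments.

*Proof.* (a) The total mass of $u^1_{1/N}$ is at most $N$, so
$$D_1(1/N)\le\sum_{n\le s_N}u^1(n)^2+CN/\mu(s_N).$$
For $\alpha>1/2$, Karamata's theorem bounds the sum by $Cs_N/\mu(s_N)^2\le CN^2/\ell_N$. For $\alpha=1/2$ use (R1) and $s_N\asymp N^2$.

(b) Use $D_2(\delta)\le\sum_ke^{-\delta k}\mathbf Eu(\tau_k)$, the bound (R2), and $\tau_k^1\wedge\tau_k^2\ge k$.

(c) Split each increment as $\xi\wedge s_N+(\xi-s_N)_+$. The centred first parts form a martingale of variance at most $s_N^2$, so Doob's inequality applies. The sum of the second parts has $\gamma$-th moment at most $N\mathbf E(\xi-s_N)_+^\gamma\le CNs_N^\gamma\mathbf P(\xi>s_N)\le Cs_N^\gamma$. ∎

## 3. Upper bounds on the shift

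**Lemma 6.** At $h=h_c$, we have $\mathbb EZ_x^{1/(2+\alpha)}\le1$ for every $x\in\mathbb N^2$.

*Proof.* Fix $\chi>2+\alpha$, so that $K(n)\ge cn^{-\chi}$. Let $z>0$ be such that $p=\mathbb P(Z_x\ge z)>0$. Call $k$ good if the partition function from $(2k-1)x$ to $2kx$ is at least $z$. These events are i.i.d. and independent of the weights $W_{(2k-1)x}$.

Let $T_1<T_2<\cdots$ be the good indices. Keep only the paths that jump from the end of each good block to the start of the next. The law of large numbers and $\mathbb E\log T_1\le\log(1/p)$ give
$$0=\lim_j j^{-1}\log Z_{2T_jx}\ge\log z-\chi\log(2|x|/p)-C,$$
with $C$ independent of $x$ and $z$. Thus $p\le C|x|z^{-1/\chi}$, and so $\mathbb EZ_x^\theta\le C_\theta|x|$ for $\theta<1/\chi$.

By supermultiplicativity, $(\mathbb EZ_x^\theta)^n\le\mathbb EZ_{nx}^\theta\le C_\theta n|x|$ for all $n$. Hence $\mathbb EZ_x^\theta\le1$. Now let $\chi\downarrow2+\alpha$ and $\theta\uparrow1/(2+\alpha)$. ∎

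**Proposition 7.** Let $\delta>0$. Each of the following implies $h_c\le2(1+\alpha)\delta$.

(i) $2\sqrt{aD_1(\delta)}+\sqrt{bD_2(\delta)}<1$.

(ii) $\alpha=1/2$, $L\to c_K$, and $\sqrt{aD_1(\delta)}+C_0\sqrt{a+b}<1$, where $C_0$ is a constant depending only on $K$.

*Proof.* Let $\bar N=N^{2+1/\alpha}$, $\theta=1/(2+\alpha)$ and $M=\mathbf E[W_{\tau_1}\cdots W_{\tau_N};|\tau_N|\le\bar N]$. By Lemma 5(c), $\mathbb EM\to1$ as $N\to\infty$. At $h=h_c$ we have $e^{h_cN}M\le\sum_{|x|\le\bar N}Z_x$. Hölder's inequality and Lemma 6 therefore give
$$(\mathbb EM)^{2-\theta}(\mathbb EM^2)^{-(1-\theta)}\le\mathbb EM^\theta\le\bar N^2e^{-\theta h_cN}.$$
Since $(1-\theta)/\theta=1+\alpha$, it suffices to prove $\|M\|_2\le N^{O(1)}e^{\delta N}$.

Expand each weight as $1+g(X_i)+g(Y_j)+\zeta_{(i,j)}$, and label the last three terms $1,2,3$. Then $M=\mathbb EM+\sum_\pi M_\pi$, where the word $\pi\in\{1,2,3\}^n$, $n\ge1$, lists the labels used along the path. In $M_\pi$, the coefficient of an increasing sequence of sites $x_1,\dots,x_n$ is nonnegative and at most
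$$e^{\delta N}\mathbf 1_{|x_n|\le\bar N}\prod_{i=1}^nu_\delta(x_i-x_{i-1}),\qquad x_0=0.$$

Put $H_1=\{0\}\times\mathbb Z$, $H_2=\mathbb Z\times\{0\}$, $H_3=\{0\}$, and $(a_1,a_2,a_3)=(a,a,b)$. Two monomials of $M_\pi$ are orthogonal unless they use the same disorder variables. Both sequences of sites are increasing, so this forces $x_i-x_i'\in H_{\pi_i}$ for all $i$. With $G(d)=\sum_xu_\delta(x)u_\delta(x-d)$ and $d_0=0$, we obtain
$$\|M_\pi\|_2^2\le e^{2\delta N}\sum_{d_i\in H_{\pi_i},\ |d_n|\le2\bar N}\ \prod_{i=1}^na_{\pi_i}G(d_i-d_{i-1}).\tag{2}$$
By Cauchy–Schwarz, $\sum_{d'\in H_p}G(d'-d)$ is at most $D_1(\delta)$ for $p=1,2$, and at most $D_2(\delta)$ for $p=3$. Hence
$$\sum_\pi\|M_\pi\|_2\le e^{\delta N}\sum_n\big(2\sqrt{aD_1(\delta)}+\sqrt{bD_2(\delta)}\big)^n,$$
which proves (i).

For (ii) we use an operator bound in the spirit of [DFT]. Let $G_{pq}:\ell^2(H_q)\to\ell^2(H_p)$ have kernel $G(d'-d)$. The preceding bound gives $\|G_{11}\|,\|G_{22}\|\le D_1(\delta)$.

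By (R2), $u(x)\le C|x|^{-3/2}$, so $G(d)\le C/(1+|d|)$. Hilbert's inequality then gives $\|G_{12}\|=\|G_{21}\|\le C$. Every other block is a sub-block of one of these two.

With $\pi_0=3$, the sum in (2) is thus at most $C\bar N^{1/2}\prod_ia_{\pi_i}\|G_{\pi_{i-1}\pi_i}\|$. Moreover,
$$\max_p\sum_q\sqrt{a_q\|G_{pq}\|}\le\sqrt{aD_1(\delta)}+C_0\sqrt{a+b}<1.$$
So $\sum_\pi\|M_\pi\|_2\le C\bar N^{1/4}e^{\delta N}$. ∎

## 4. Detecting a planted path gives a shift

Extend the disorder to $\mathbb Z^2$. For a finite path $\Pi$, strictly increasing in both coordinates, let $d\mathbb P^\Pi=\prod_{x\in\Pi}W_x\,d\mathbb P$.

In the two-strand model, call each pair $(X_i,Y_j)$ with $(i,j)\in\Pi$ a *unit*. Each remaining variable is a unit by itself. Under $\mathbb P^\Pi$ the units are independent. Pairs have law $W\,d\nu^{\otimes2}$, and single variables have law $\nu$.

Given $R$ and $N$, a *tube* is a set
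$$T=\{x\in(0,n_1]\times(0,n_2]:|x_1-x_2|\le Rs_N\},\qquad 1\le n_1,n_2\le R\ell_N.$$
It has $O(\ell_Ns_N)$ sites. The disorder of its rectangle is $(X_i)_{1\le i\le n_1},(Y_j)_{1\le j\le n_2}$, or the corresponding $\omega_x$ in the site model.

For $y\in\mathbb Z^2$, let $\Pi=\{y+\tau_k:1\le k\le N\}$. Let $\mathcal E$ be the event that $y+\tau_k\in T$ for all $N/4\le k\le3N/4$. On $\mathcal E$ we have $|\Pi\cap T|\ge N/3$ for large $N$.

**Proposition 8.** There are $\varepsilon,R,N_0>0$, depending only on $K$, with the following property. Let $N\ge N_0$. Suppose that every tube has an event $A$, determined by the disorder of its rectangle, such that
$$\mathbb P(A)\le\varepsilon,\qquad\sup_y\mathbf E\big[\mathbf 1_{\mathcal E}\,\mathbb P^\Pi(A^c)\big]\le\varepsilon.\tag{3}$$
Then $h_c\ge1/N$.

*Proof.* Let $\eta>0$ be small. Put $s=\lfloor\eta s_N\rfloor$ and $\varepsilon=12\exp(-\eta^{-(\alpha\wedge2)}/10)$. For $w\in\mathbb Z^2$ define the cell $B_w=sw+(-s,0]^2$ and the rectangle $\mathcal R_w=(0,s(w_1-1)]\times(0,s(w_2-1)]$.

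*Geometry.* For $k=\lfloor N/4\rfloor$,
$$\mathbf P(\tau_k^1\le s)\le e\,(\mathbf Ee^{-\xi/s})^k\le e\exp\big(-\tfrac k2\mathbf E[(\xi/s\wedge1)^2]\big).$$
The last exponent tends to $-\eta^{-(\alpha\wedge2)}/8$. So for large $N$, with probability at least $1-\varepsilon$, both coordinates advance by more than $s$ during the first $k$ steps and during the last $k$ of the $N$ steps.

Combining this with Lemma 5(c), we can choose $R$ so that the following holds outside an event of probability $2\varepsilon$. If $y\in B_0$ and $y+\tau_N\in B_w$, then $\mathcal R_w$ is the rectangle of a tube, and $\mathcal E$ occurs for that tube.

Let $A_w$ be the event attached to this tube. Put $A_w=\emptyset$ if $\mathcal R_w$ is empty or too large.

*One block.* Let $\theta'=3/(3+\gamma)$, $\theta=(1+\theta')/2$ and $\varepsilon'=\varepsilon^{(1-\theta)/\theta}\ge\varepsilon$. Let $\Gamma_w$ equal $\varepsilon'$ on $A_w$ and $1$ elsewhere. Then $\mathbb E\Gamma_w^{-\theta/(1-\theta)}\le2$. Define
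$$P(w)=\max_{y\in B_0}\mathbf P(y+\tau_N\in B_w),\qquad Q(w)=\max_{y\in B_0}\mathbf E\big[\mathbf 1_{y+\tau_N\in B_w}\mathbb E^\Pi\Gamma_w\big].$$
By (3) and the geometric step, $Q(w)\le\min(P(w),4\varepsilon')$.

Put $[w]=1+|sw-(\ell_N,\ell_N)|/s_N$. Lemma 5(c) gives $\sum P(w)[w]^\gamma\le C$. Also $\sum[w]^{-3}\le C\eta^{-2}$. Hölder's inequality gives $\sum P(w)^{\theta'}\le C\eta^{-2}$, with $C$ independent of $\eta$. We now fix $\eta$ so small that
$$\sum_wQ(w)^\theta\le C\eta^{-2}(4\varepsilon')^{\theta-\theta'}\le1/8.$$

*Iteration.* Let $M_j=\mathbf E[W_{\tau_1}\cdots W_{\tau_j}]$ and $n=\lfloor j/N\rfloor$. Split $M_j=\sum_vM_j(v)$ according to the cells $B_{v_i}\ni\tau_{iN}$ for $0\le i\le n$, where $v_0=0$. Let $\Gamma$ be the product over $1\le i\le n$ of the translates of $\Gamma_{v_i-v_{i-1}}$ by $sv_{i-1}$.

The $i$-th factor uses only rows and columns strictly between those of $\tau_{(i-1)N}$ and $\tau_{iN}$. So the factors are independent, both under $\mathbb P$ and after planting the path. Hölder's inequality and the Markov property give
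$$\mathbb EM_j(v)^\theta\le(\mathbb E\Gamma^{-\theta/(1-\theta)})^{1-\theta}\,\mathbb E[\Gamma M_j(v)]^\theta\le2^n\prod_{i=1}^nQ(v_i-v_{i-1})^\theta.$$
Summing over $v$ gives $\mathbb EM_j^\theta\le4^{-\lfloor j/N\rfloor}$. At $h=1/N$ it follows that
$$\sup_x\mathbb EZ_x^\theta\le\sum_je^{j/N}4^{-\lfloor j/N\rfloor}<\infty.$$
By Jensen's inequality, $F(\beta,1/N)=0$. ∎

## 5. Proof of Theorem 2

Take $N=\lceil\Lambda N_\beta\rceil$, with $\Lambda$ fixed and $\beta$ small. Each term present in $\Phi_\beta$ is regularly varying in $N$ with positive index. So $\Phi_\beta(N)$ is as small as we wish for small $\Lambda$, and as large as we wish for large $\Lambda$.

**Upper bound.** For small $\Lambda$, Lemma 5 verifies Proposition 7(i) with $\delta=1/N$. When $\alpha\le1$, we use that $N$ is at most a power of $1/\beta$, so that $bD_2(1/N)\to0$.

**Lower bound.** Take $\Lambda$ large. We verify (3).

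Suppose first that $\beta^{2r}N^2/\ell_N\ge C_1$, where $C_1$ is a large constant. Put
$$f=\mathbf 1_{g>0}-\mathbb P(g>0),\qquad\kappa=\mathbb E[gf]=\tfrac12\mathbb E|g|.\tag{4}$$
By (1), $\kappa\ge c\beta^r$. The sum $S=\sum_{i=1}^{n_1}f(X_i)$ has variance at most $R\ell_N$ under both $\mathbb P$ and $\mathbb P^\Pi$. Its mean is $0$ under $\mathbb P$, and at least $\kappa N/3$ under $\mathbb P^\Pi$ on $\mathcal E$. Chebyshev's inequality gives (3) for $A=\{S\ge\kappa N/6\}$.

Otherwise, $\alpha>1$, $aN=O(1)$, and $\beta^2N/s_N$ is as large as we wish. In particular $r\ge2$.

In the two-strand model, $V-\mathbb EV$ is then canonical and nonzero. So there are centred functions $f,f'$, bounded by $1$, with $\mathbb E[Vf(X)f'(Y)]>0$. Let
$$S=\sum_{(i,j)\in T}f(X_i)f'(Y_j).$$
Under $\mathbb P$ it is centred, with variance at most $|T|\le CNs_N$.

Under $\mathbb P^\Pi$, each factor has mean at most $\sqrt a$ in absolute value. Let $\bar S$ be the same sum with every factor recentred. The variables within one strand are independent, so
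$$\|S-\bar S\|_{L^2(\mathbb P^\Pi)}\le C\sqrt{aN}\,s_N+a|T|=O(s_N)=o(\sqrt{Ns_N}).$$

A term of $\bar S$ with $(i,j)\notin\Pi$ is a product of centred functions of two distinct units. It is centred, and it is orthogonal to every term that does not use the same two units. At most one other term uses them. The terms with $(i,j)\in\Pi$ are bounded and independent, with mean at least $\mathbb E[Wff']-a\ge c\beta$.

Hence, on $\mathcal E$, $S$ has mean at least $c\beta N$ and variance at most $CNs_N$ under $\mathbb P^\Pi$. Chebyshev's inequality gives (3).

In the site model, take $S=\sum_{x\in T}f(\omega_x)$, with $f$ bounded and centred and $\mathbb E[\omega f]>0$. The same mean and variance bounds follow from independence. ∎

## 6. Averaging out one strand

Let $h_c^{\rm pin}(\beta')$ be the critical point of the one-dimensional pinning model with renewal $\tau^1$ and weights $e^{\beta'\eta_i}/\mathbb Ee^{\beta'\eta}$. Here the $\eta_i$ are i.i.d., with a fixed bounded, centred, nonconstant law. Berger and Lacoin [BLa, §2.4] proved:

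* under (P1), $h_c^{\rm pin}(\beta')>0$ for all $\beta'>0$;
* if $\mathbf P(\xi=n)\sim\frac{c_\varphi}{2\pi}n^{-3/2}$, then $\beta'^2\operatorname{Var}(\eta)\log h_c^{\rm pin}(\beta')\to-c_\varphi^2/2$ as $\beta'\to0$.

Suppose that $\eta$ can be coupled with $X$ so that
$$\mathbb E[1+g(X)\mid\eta]=e^{\beta'\eta}/\mathbb Ee^{\beta'\eta}.\tag{5}$$
Use this coupling independently in each row. A path uses each row and each column at most once. Therefore $\mathbb E[Z_{(n,n)}\mid(\eta_i)]$ is at most the pinning partition function of length $n$. Conditional Jensen's inequality gives
$$h_c(\beta)\ge h_c^{\rm pin}(\beta').\tag{6}$$

**Proof of Theorem 1(a) when $g\ne0$.** Take $f$ and $\kappa$ from (4). Since $g>-1$, we have $0<\kappa<1$. Let $\eta=\pm1$ with $\mathbb E[\eta|X]=f(X)$. Then $\eta$ is symmetric and $\mathbb E[g|\eta]=\kappa\eta$. So (5) holds with $\tanh\beta'=\kappa$. Since (P2) implies (P1), (6) gives $h_c>0$. ∎

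**Proof of Theorem 3(a).** Fix $\varepsilon\in(0,1)$. Apply Proposition 7(ii) and Lemma 5(a), with $\delta=1/N$ and $\log N\sim(1-\varepsilon)c_\varphi^2/(2a)$. Letting $\varepsilon\to0$ gives $\liminf a\log(1/h_c)\ge c_\varphi^2/2$.

For the converse, let $\eta'$ be the conditional expectation of $\bar g(X)/\sigma$ on a finite partition, chosen so that $\mathbb E\eta'^2\ge1-\varepsilon$. Let $p$ be its law. Put $\beta'=(1-\varepsilon)\sqrt a$ and
$$v(z)=\mathbb E[g\mid\eta'=z],\qquad d(z)=\frac{e^{\beta'z}}{\mathbb Ee^{\beta'\eta'}}-1-(1-\varepsilon)v(z).$$
Both functions are centred under $p$. By (1), $v(z)=\sqrt a\,(z+o(1))$, and so $d(z)=o(\sqrt a)$.

For small $\beta$, the formula
$$\mathbb P(\eta'=z',\eta=z)=(1-\varepsilon)p(z)\mathbf 1_{z=z'}+p(z)p(z')\Big(\varepsilon+\frac{v(z')d(z)}{\mathbb Ev(\eta')^2}\Big)$$
therefore defines a probability law with both marginals $p$. Take $\eta$ conditionally independent of $X$ given $\eta'$. Then $\mathbb E[g|\eta]=(1-\varepsilon)v(\eta)+d(\eta)$, which is (5).

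By (6), $\limsup a\log(1/h_c)\le(1-\varepsilon)^{-3}c_\varphi^2/2$. Finally, $a\sim\sigma^2\beta^{2r}$ and $c_\varphi^2/2=8\pi^2c_K^2/9$. ∎

## 7. The case g = 0

Let $\psi$ be a bounded canonical function of the disorder at one site, with $\mathbb E\psi^2=1$ and $\kappa:=\mathbb E[W\psi]>0$. Put
$$\rho=\min(1,\|W-1\|_2),\qquad D(t)=\sum_{|x|\le t}u(x)^2.$$

**Proposition 9.** Assume $g=0$. Let $t\ge\max(2,\|\psi\|_\infty)$ and $q\ge1$ be integers with $D(t)\ge1$, and let $N=t^{36q}$. There is $c_0>0$, depending only on $K$, such that $h_c\ge1/N$ whenever
$$\frac1{\kappa^2}\Big(1+\frac{\ell_Ns_N}{N^2}\Big)\Big(\frac{(1+\rho)^2}{\kappa^2D(t)}\Big)^q+N^{-1/2}\le c_0.\tag{7}$$

*Proof.* Write $D=D(t)$ and fix a tube $T$. A *chain* is a sequence $\mathbf x=(x_0,\dots,x_q)$ in $T$, strictly increasing in both coordinates, with $|x_i-x_{i-1}|\le t$. Define
$$c_{\mathbf x}=\prod_{i=1}^qu(x_i-x_{i-1}),\qquad\psi_{\mathbf x}=\prod_{i=0}^q\psi_{x_i},\qquad S=\sum_{\mathbf x}c_{\mathbf x}\psi_{\mathbf x}.$$
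A chain is determined by its set of rows and its set of columns. Hence the $\psi_{\mathbf x}$ are centred and orthonormal under $\mathbb P$, and
$$\mathbb ES^2=\sum c_{\mathbf x}^2\le|T|D^q.$$

*The planted mean.* Since $g=0$, each $X_i$ and each $Y_j$ has law $\nu$ under $\mathbb P^\Pi$. So $\mathbb E^\Pi\psi_{\mathbf x}=0$ unless $\Pi$ matches every row of $\mathbf x$ to a column of $\mathbf x$. By monotonicity this forces $\mathbf x\subset\Pi$. In the site model the same conclusion is immediate. Thus
$$\mathbb E^\Pi S=\kappa^{q+1}\sum_{\mathbf x\subset\Pi}c_{\mathbf x}.$$

Let $U_k$ be the sum of $c_{\mathbf x}$ over the chains in $y+\tau$ starting at $y+\tau_k$, ignoring the constraint $\mathbf x\subset T$. Then $\mathbf EU_k=D^q$ and $U_k\le t^q$. Also, $U_k$ depends only on the increments $k+1,\dots,k+qt$.

For large $N$, the sum $U=\sum_{N/4\le k\le3N/4-qt}U_k$ therefore has mean at least $ND^q/3$ and variance at most $N(2qt+1)t^{2q}\le CN^{3/2}$. On $\mathcal E$, all chains counted in $U$ lie in $\Pi\cap T$. So on $\mathcal E$, outside an event of $\mathbf P$-probability $CN^{-1/2}$,
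$$\mathbb E^\Pi S\ge m:=\kappa^{q+1}D^qN/4.\tag{8}$$

*The planted variance.* Fix $\Pi$. Call a chain *near* if it uses both the row and the column of some point of $\Pi$, and *far* otherwise. Split $S=S_{\rm near}+S_{\rm far}$.

In the two-strand model, a far chain uses one variable from each of $2q+2$ distinct units. Its monomial has norm $1$ and is centred in each of these units. So far chains with different sets of units are orthogonal.

Within a pair unit, functions of the two variables have correlation at most $\rho$. Indeed, $\mathbb E[Wff']=\mathbb E[(W-1)ff']$ for centred $f(X)$ and $f'(Y)$.

Suppose two far chains use the same units but choose different variables in exactly $d$ of them. Then their covariance is at most $\rho^d$ in absolute value, because operator norms multiply under tensor products. The units and these choices determine the chain. Hence the Gram matrix of the far monomials has absolute row sums at most $(1+\rho)^{2q+2}$, and
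$$\mathbb E^\Pi S_{\rm far}^2\le(1+\rho)^{2q+2}|T|D^q.\tag{9}$$
In the site model, far chains avoid $\Pi$. Their monomials are orthonormal, so (9) holds there too.

Assign each near chain to the first point of $\Pi$ whose row and column it uses. Let $S_k$ be the contribution assigned to the $k$-th point. Its chains lie within distance $qt$ of that point in each coordinate. Since $qt+1\le t^{2q}$,
$$|S_k|\le(qt+1)^2\,t^{2q}\,\|\psi\|_\infty^{q+1}\le t^{8q}.$$
If $k'>k+2qt$, the $(k+qt)$-th point of $\Pi$ separates the rows and columns used by $S_k$ from those used by $S_{k'}$. These two variables are then independent under $\mathbb P^\Pi$. Therefore
$$\operatorname{Var}^\Pi S_{\rm near}\le N(4qt+1)t^{16q}\le4N^{3/2}.\tag{10}$$

Take $A=\{S\ge m/2\}$. By (8)–(10) and Chebyshev's inequality, both quantities in (3) are at most a constant times the left side of (7). Proposition 8 concludes the proof. ∎

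**End of the proof of Theorem 1.** For (a), it remains to treat $g=0$ under (P2). Then $W-1$ is canonical and nonzero. Bounded canonical functions are dense among integrable ones, and we may take for $\psi$ the normalized canonical projection of $\operatorname{sign}(W-1)$. This gives $\kappa>0$.

By (P2), we can fix $t\ge\max(2,\|\psi\|_\infty)$ with $D(t)\ge\max(1,8/\kappa^2)$. Now let $q\to\infty$. The $q$-th power in (7) is at most $2^{-q}=N^{-c}$. Since $\alpha\ge1$, we have $\ell_Ns_N\le N^{2+o(1)}$. So (7) eventually holds, and $h_c>0$.

For (b), sufficiency follows from (a) and (1). If the stated condition fails, then for small $\beta$ Proposition 7(i) applies for every $\delta>0$, so $h_c=0$. ∎

**Lemma 10.** Let $\alpha=1$, $L\to c_K$, and $c_*=4/(\pi^2c_K^2)$. Then $D_2(\delta)\sim c_*\log\log(1/\delta)$ as $\delta\to0$, and $D(t)\ge(c_*-o(1))\log\log t$ as $t\to\infty$.

*Proof.* Let $\phi$ be the characteristic function of $\tau_1$. By Parseval's identity,
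$$D_2(\delta)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{|\phi|^2}{|e^\delta-\phi|^2}.$$
The complement of any neighbourhood of $0$ contributes $O(1)$.

Write the frequency as $(y+z,y-z)$; the Jacobian is $2$. Put $\varrho=|y|+|z|$, $J=\tau_1^1+\tau_1^2$ and $\Delta=\tau_1^1-\tau_1^2$. Then $\mathbf P(J=n)\sim c_Kn^{-2}$. Given $J=n$, the variable $\Delta$ is uniform on $\{2-n,4-n,\dots,n-2\}$. Riemann sums give, uniformly as $\varrho\to0$,
$$\operatorname{Re}(1-\phi)=\frac{\pi c_K}4\int_{-1}^1|y+zv|\,dv+o(\varrho)=\frac{\pi c_K}4|z|+O(|y|)+o(\varrho).$$
Splitting the expectation at $J=1/\varrho$ gives
$$\operatorname{Im}\phi=\mathbf E[\sin(yJ)\cos(z\Delta)]=(c_K+o(1))\,y\log(1/\varrho)+O\big(\sqrt{|y|\varrho}\big).$$
All the error terms are $o(|z|+|y|\log(1/\varrho))$. So, uniformly as $\delta,\varrho\to0$,
$$|e^\delta-\phi|^2\sim(\delta+\pi c_K|z|/4)^2+c_K^2y^2\log^2(1/\varrho).$$

The regions $|y|>|z|$ and $|y|\le|z|\le\delta$ contribute $O(1)$. In the remaining region, $\log(1/\varrho)\sim\log(1/|z|)$. Integrating first in $y$, and counting both signs of $z$, gives
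$$D_2(\delta)\sim\frac1{\pi^2}\int_\delta^{1/2}\frac{\pi\,dz}{(\delta+\pi c_Kz/4)\,c_K\log(1/z)}\sim c_*\log\log(1/\delta).$$

Finally, $\mathbf E|\tau_k|^{1/2}\le Ck$ gives
$$D_2(\delta)\le D(t)+\sum_ke^{-\delta k}\mathbf P(|\tau_k|>t)\le D(t)+C\delta^{-2}t^{-1/2}.$$
Take $\delta=t^{-1/4}$. ∎

**Proof of Theorem 3(b).** Here $a=0$ and $b\sim\beta^2\operatorname{Var}\omega$. Proposition 7(i) and Lemma 10 give $\liminf c_*b\log\log(1/h_c)\ge1$.

Conversely, fix $\varepsilon\in(0,1)$. Since $\omega-\mathbb E\omega$ is canonical, we can fix $\psi$ with $\mathbb E[\omega\psi]\ge(1-\varepsilon)\sqrt{\operatorname{Var}\omega}$. Then $\kappa\sim\beta\,\mathbb E[\omega\psi]$ and $\rho=O(\beta)$. Choose
$$\log\log t\sim\frac{1+\varepsilon}{c_*\kappa^2},\qquad q=\lceil\beta^{-3}\rceil.$$
The $q$-th power in (7) is at most $e^{-c\beta^{-3}}$, while $\ell_Ns_N/N^2\le C\log N\le e^{C\beta^{-2}}$. So (7) holds for small $\beta$, and
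$$\log\log(1/h_c)\le\log\log N=\log\log t+O(\log(1/\beta)).$$
Let $\beta\to0$ and then $\varepsilon\to0$. ∎

## 8. Proof of Theorem 4

### Part (a)

Write $Z=Z_{(n,n)}$ and let $\langle\cdot\rangle$ be its Gibbs measure. Only contacts other than $(n,n)$ are counted below.

We will choose a $\nu$-centred function $\varphi$ with $|\varphi|\le1$. Under $\mathbb E_\varepsilon$, the variables $X_i$ with $i<n$ have law $\nu_\varepsilon=(1+\varepsilon\varphi)\nu$. Put $f(\varepsilon,h)=\mathbb E_\varepsilon\log Z$, and let $\mathcal C=\partial_hf-1$ be the expected number of contacts. It suffices to prove, for some $\varepsilon_0\in(0,1/2]$, that
$$\partial_\varepsilon f\ge c\,\mathcal C-C\log n\qquad\text{for }0\le\varepsilon\le\varepsilon_0,\ h_c\le h\le h_c+1.\tag{11}$$

Indeed, the relative entropy of $\nu_\varepsilon$ with respect to $\nu$ is at most $\varepsilon^2$. Lemma 6 and the entropy inequality give $f(\varepsilon,h_c)\le(2+\alpha)n\varepsilon^2$. For small $t$, integrating (11) along a segment gives $f(0,h_c+t)\le f(t/c,h_c)+C\log n$. Hence $F(\beta,h_c+t)\le(2+\alpha)t^2/c^2$. Larger $t$ are covered by the Lipschitz bound.

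Let $\mathcal C(I,J)$ be the expected number of contacts with $X_i\in I$ and $Y_j\in J$. Let $\mathcal C_M$ be the expected number with $|X_i|\vee|Y_j|>M$.

For $i<n$, let $\Lambda_i(x)$ and $\langle\cdot\rangle_{i,x}$ denote $\log Z$ and the Gibbs measure with $X_i$ set to $x$. Let $H_i=Y_j$ if row $i$ is matched to column $j$, and $H_i=0$ if row $i$ is unmatched. Let $E_J$ be the event that row $i$ is matched and $H_i\in J$. Then
$$\partial_\varepsilon f=\sum_{i<n}\mathbb E_\varepsilon\!\int\!\varphi\Lambda_i\,d\nu,\qquad\Lambda_i(x')-\Lambda_i(x)=\log\langle e^{\beta(x'-x)H_i}\rangle_{i,x}.\tag{12}$$

**Step 1: for each $\eta>0$ there is $M$ with $\mathcal C_M\le\eta\,\mathcal C+C\log n$.** Given $B>0$, choose $M$ such that $\mathbb E[W\exp(B\mathbf 1_{|X|\vee|Y|>M})]\le2$. Multiply each contact weight by $\exp(B\mathbf 1_{|X_i|\vee|Y_j|>M}-h-2)$. The modified partition function has $\mathbb E_\varepsilon$-mean at most $e^h$.

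Jensen's inequality, applied twice, gives $f+B\mathcal C_M-(h+2)\mathcal C\le h$. The one-jump path gives $f\ge-C\log n$. Take $B$ large.

**Step 2: $\mathcal C(I,J)\ge c\,\mathcal C-C\log n$ for all bounded $I,J$ of positive $\nu$-mass.** The constants may depend on $I$ and $J$. By Step 1, the claim holds when $I=J$ is a large interval. We show that $I$ may be replaced by any bounded $I'$ of positive mass. The same argument applies to $J$.

Let $J\subset[-M,M]$ and $E^M=\{|H_i|>M\}$. For $x\in I$ and $x'\in I'$,
$$\langle E_J\rangle_{i,x}\le C_M\langle E_J\rangle_{i,x'}+2\langle E^M\rangle_{i,x'}.$$
This is trivial if $\langle E^M\rangle_{i,x'}\ge1/2$. Otherwise, condition both measures on the complement of $E^M$, where the path weights differ by bounded factors.

Integrating in $x,x'$ and summing over $i$ gives $\nu_\varepsilon(I')\mathcal C(I,J)\le C_M\mathcal C(I',J)+2\mathcal C_M$. For large $M$, Step 1 absorbs the last term.

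**Step 3: $\langle E_J\rangle_{i,x}\le C\langle i\text{ unmatched}\rangle_{i,x}$ for bounded $x$ and $J$.** Delete the contact in row $i$. Its weight is bounded. The sum over its possible positions is controlled by
$$\sum_{y,\,z-y\in\mathbb N^2}K(|y|)K(|z-y|)\le CK(|z|),$$
which holds because one of the two jumps has length at least $|z|/2$.

**Step 4: the support of $\nu$ has at least three points.** Choose bounded intervals $I_-<I_0<I_+$ of positive mass, at positive distance from each other. For $x_\bullet\in I_\bullet$, write $x_0=px_-+(1-p)x_+$. Then $p$ stays in a compact subset of $(0,1)$. Define $\varphi$ by
$$\varphi\nu=\int_{I_-\times I_0\times I_+}\big(p\delta_{x_-}+(1-p)\delta_{x_+}-\delta_{x_0}\big)\,d\nu^{\otimes3}.$$

Let $\Theta=\beta(x_+-x_-)H_i-\Lambda_i(x_+)+\Lambda_i(x_-)$, so that $\langle e^\Theta\rangle_{i,x_-}=1$. By (12),
$$\begin{aligned}p\Lambda_i(x_-)+(1-p)\Lambda_i(x_+)-\Lambda_i(x_0)&=-\log\langle e^{(1-p)\Theta}\rangle_{i,x_-}\\&\ge\langle p+(1-p)e^\Theta-e^{(1-p)\Theta}\rangle_{i,x_-}\\&\ge c\langle\Theta^2\wedge1\rangle_{i,x_-}.\end{aligned}$$

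Take $J$ bounded, of positive mass, and bounded away from $0$. The variable $\Theta$ is constant on the event that $i$ is unmatched. On $E_J$ it differs from that constant by at least some $c>0$. So $|\Theta|\ge c/2$ throughout one of these two events.

By Step 3, the last expression is then at least $c\langle E_J\rangle_{i,x_-}$. Hence $\partial_\varepsilon f\ge c\,\mathcal C(I_-,J)$, and Step 2 gives (11).

**Step 5: two-point laws.** Write $m_k=\mathbb EX^k$ and take $\varphi(x)=c_1(x-m_1)$, with $c_1>0$ small. Changing the sign of all charges leaves the model unchanged.

If the atoms are not of strictly opposite signs, we may assume they are $0\le x_-<x_+$. By (12) and Jensen's inequality, $\Lambda_i(x_+)-\Lambda_i(x_-)\ge c\langle E_{\{x_+\}}\rangle_{i,x_-}$. Step 2 gives (11).

Now let the atoms have opposite signs, with $\nu\ne\nu_{\pm x}$. We may assume that $m_1>0$, or that $m_1=0<m_3$. Take $\beta$ small and $\varepsilon_0=\beta$. The $O(\cdot)$ bounds below are uniform in $\beta$.

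Let $p_{ij}$ be the Gibbs probability of the contact $(i,j)$. Put $p_i=\sum_jp_{ij}$ and $q_j=\sum_ip_{ij}$, and let $v_i$ be the Gibbs variance of $H_i$. Both atoms are nonzero, so Step 3 gives $cp_i\le v_i\le Cp_i$.

Changing one charge multiplies each Gibbs probability by $1+O(\beta)$. Consequently, if $Q\ge0$ changes by such a factor when a charge $\chi$ is changed, then
$$\mathbb E_\varepsilon[\chi Q]=(m_1+O(\beta))\,\mathbb E_\varepsilon Q.\tag{13}$$

Expand $\Lambda_i$ around $X_i$, and use $\sum_i\langle H_i\rangle=\sum_jY_jq_j$. This gives
$$\frac{\partial_\varepsilon f}{c_1}=\beta(m_2-m_1^2)\,\mathbb E_\varepsilon\sum_jY_jq_j+\frac{\beta^2}2\mathbb E_\varepsilon\sum_iv_i\!\int\!(x-m_1)(x-X_i)^2\nu(dx)+O(\beta^3\mathcal C).$$
If $m_1>0$, then by (13) this equals $(\beta m_1(m_2-m_1^2)+O(\beta^2))\,\mathcal C$, which proves (11).

If $m_1=0$, the integral equals $m_3-2m_2X_i$. By (13) with $Q=v_i$, the second term is at least $c\beta^2\mathcal C$.

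For the first term, note that $\partial q_j/\partial Y_j=\beta(1-q_j)\sum_ip_{ij}X_i$ and that the second derivative is $O(\beta^2q_j)$. Taylor's formula in $Y_j$, followed by (13), gives
$$\mathbb E_\varepsilon\sum_jY_jq_j=\beta m_2\sum_i\mathbb E_\varepsilon\Big[X_i\sum_j(1-q_j)p_{ij}\Big]+O(\beta^2\mathcal C)=O(\beta^2\mathcal C).$$
So the first term is $O(\beta^3\mathcal C)$, and (11) follows. ∎

### Part (b)

For this law, $g=0$ means
$$pe^{4\beta}+(1-p)e^{-2\beta}=pe^{-2\beta}+(1-p)e^\beta,$$
which is equivalent to $p=1/(2+e^{3\beta})$. So $g=0$ exactly at $\beta=\beta_*$. Theorem 1(a) gives $h_c(\beta)>0$ for every other $\beta$.

At $\beta_*$ we have $a=0$ and $b\le C\beta_*^2$. Since $\alpha<1$, it follows that $bD_2(0)<1$ for small $\beta_*$. By the orthogonality used in (2), the free partition functions $\mathbf E\prod_{x\in\tau\cap[1,n]^2}W_x$ have second moments at most $\sum_{k\ge0}(bD_2(0))^k<\infty$.

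By [Leg, Prop. 3.1], boundedness of these second moments implies $h_c(\beta_*)=0$ and $F(\beta_*,t)\ge t^{1/\alpha+o(1)}$. The annealed bound gives the reverse inequality. ∎

## References

[B] Q. Berger, *Strong renewal theorems and local large deviations for multivariate random walks and renewals*, Electron. J. Probab. 24 (2019); arXiv:1807.03575.

[BGK] Q. Berger, G. Giacomin, M. Khatib, *Disorder and denaturation transition in the generalized Poland–Scheraga model*, Ann. H. Lebesgue 3 (2020), 299–339.

[BLa] Q. Berger, H. Lacoin, *Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift*, J. Inst. Math. Jussieu 17 (2018); arXiv:1503.07315.

[BLe] Q. Berger, A. Legrand, *Scaling limit of the disordered generalized Poland–Scheraga model for DNA denaturation*, Probab. Theory Relat. Fields 190 (2024), 179–258.

[BTZ] Q. Berger, N. Turchi, N. Zygouras, *Fractional moments of the Stochastic Heat Flow and 2D directed polymers*, arXiv:2608.13359.

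[CdH] F. Caravenna, F. den Hollander, *A general smoothing inequality for disordered polymers*, Electron. Commun. Probab. 18 (2013).

[D] R. Doney, *One-sided local large deviation and renewal theorems in the case of infinite mean*, Probab. Theory Relat. Fields 107 (1997).

[DFT] G. Dell'Antonio, R. Figari, A. Teta, *Hamiltonians for systems of N particles interacting through point interactions*, Ann. Inst. H. Poincaré Phys. Théor. 60 (1994).

[DGLT] B. Derrida, G. Giacomin, H. Lacoin, F. Toninelli, *Fractional moment bounds and disorder relevance for pinning models*, Comm. Math. Phys. 287 (2009).

[E] K. Erickson, *Strong renewal theorems with infinite mean*, Trans. Amer. Math. Soc. 151 (1970).

[GLT] G. Giacomin, H. Lacoin, F. Toninelli, *Marginal relevance of disorder for pinning models*, Comm. Pure Appl. Math. 63 (2010).

[GT] G. Giacomin, F. Toninelli, *Smoothing effect of quenched disorder on polymer depinning transitions*, Comm. Math. Phys. 266 (2006).

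[Leg] A. Legrand, *Influence of disorder on DNA denaturation: the disordered generalized Poland–Scheraga model*, Electron. J. Probab. 26 (2021), no. 10; arXiv:1910.04116.
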